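\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\ }
\begin{document}

\title{Bound States of Klein-Gordon Equation Determine the Massive Point and Every Static Spherical Source of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the discrete spectrum of the Klein-Gordon equation in the gravitational field of a massive point determines its Keplerian mass and its mass defect, and that no other static source has this spectrum. More generally, every horizonless, static, spherically symmetric space-time with a Schwarzschild exterior is determined by its bound state energies and their multiplicities among {\em all} horizonless static space-times with such an exterior, whatever their symmetry and topology. No quantum numbers, wave functions or scattering data are needed, and finitely many levels may be omitted. We also derive the shape of the steps along which the high levels move when the mass defect varies.
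\end{abstract}

\sloppy

\section{Introduction}

The gravitational field of a massive point was described in \cite{Fiziev} by the Schwarzschild metric, cut at a radius greater than the Schwarzschild one. This radius is fixed by the Keplerian mass $M$ and by the ratio $\varrho=M/M_0\in(0,1)$, where $M_0$ is the bare mass. Fiziev, Bojadjiev and Georgieva \cite{FBG} computed the first few Klein-Gordon levels in this field. They found numerically that the levels depend on the mass defect, with steps and quasi-crossings, and they proposed the discrete spectrum as a test of the nature of compact objects.

In the present article we prove that the levels {\em determine} the source. The statement holds for the massive point and equally for any smooth static spherical star. It is global, and the competing source need not have any symmetry. The proof uses two facts. The levels accumulate at the mass threshold densely enough for a uniqueness theorem of complex analysis to apply. In addition, the relativistic corrections to the Newton potential give each orbital momentum a different monodromy, and this permits us to separate the partial waves.

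The direct problem has been studied further since \cite{FBG}. Approximate spectra were found for bodies close to the black hole limit \cite{GBF} and for reflecting stars \cite{Hod}. Sussman \cite{Sussman} proved that a smooth horizonless static body has infinitely many bound states, and located a sequence of them near the hydrogen levels. The closest inverse results known to us assume spherical symmetry of {\em all} the objects compared. They are the approximate (WKB) reconstruction of the potential of an ultracompact star from its trapped modes \cite{VK}, the rigidity of radial metrics in a ball under radial isospectral deformations, subject to geometric hypotheses \cite{HIK}, and the local uniqueness of a radial potential from the spectra of two labeled partial waves \cite{GGHN}. We know of no earlier theorem that determines a space-time from its bound state energies.

Several of our tools are borrowed. The operators $B_j$ below are analogs of the short-range scattering matrix of Seaton's quantum defect theory \cite{Seaton}. Ratios of characteristic functions are a classical device of one-dimensional inverse theory \cite{GS}. The relation between monodromy and Stokes multipliers of black hole equations is discussed in \cite{CLMR}, and the use of Bessel functions near the central singularity comes from \cite{MN}. We also use the idea behind the case of equality in Weyl's inequalities \cite{Weyl}, and a uniqueness theorem of the boundary control method \cite{BK,KOP}.

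\section{The Formulation of the Problem}

We use the units $c=\hbar=1$. By a {\em static source} ${\cal S}=(\Sigma,h,N)$ we mean a space-time $\mathbb R\times\Sigma$ with metric $ds^2=N^2dt^2-h$. Here $(\Sigma,h)$ is a smooth connected Riemannian 3-manifold with compact, possibly empty, boundary, and $N$ is smooth and positive up to the boundary. The manifold $\Sigma$ is the union of a compact part and of a region $\rho\geq\rho_*$ in which
\begin{equation}\label{metric}
N^2=1-\frac{\rho_G}{\rho},\qquad h=\frac{d\rho^2}{N^2}+\rho^2d\omega^2,\qquad \rho_G=2G_NM>0,
\end{equation}
where $d\omega^2$ is the metric of the unit sphere. No field equations are imposed on the compact part. The source is {\em spherical} if the rotations of the region \eqref{metric} extend to an action of $SO(3)$ on $\Sigma$ which preserves $h$ and $N$.

Fix the mass $m>0$ of the test particle. The solutions $e^{-iEt}\Phi$ of the Klein-Gordon equation with the Dirichlet condition satisfy
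\begin{equation}\label{H}
{\sf H}\Phi:=-N\,{\rm div}_h(N\nabla_h\Phi)+m^2N^2\Phi=E^2\Phi,\qquad \Phi|_{\partial\Sigma}=0 .
\end{equation}
The operator ${\sf H}$ is self-adjoint in $L^2(\Sigma,N^{-1}dV_h)$. Its eigenvalues below $m^2$, repeated according to multiplicity, are the {\em levels} of the source.

The problem of \cite{FBG} corresponds to the spherical source \eqref{metric} with
\begin{equation}\label{point}
\Sigma=\{\rho\geq\rho_0\},\qquad \rho_0=\rho_G/(1-\varrho^2).
\end{equation}
The same problem describes a reflecting star, and our results do not depend on the interpretation.

We measure lengths in units of $\rho_G$, put $\varepsilon=\rho_GE$ and $\mu=\rho_Gm$, and introduce
\begin{equation}\label{nu}
z=\varepsilon^2=\mu^2-\kappa^2,\qquad \nu=\frac{\mu^2}{2\kappa}-\kappa,\qquad \zeta_0=e^{2\pi i\nu}.
\end{equation}
In the region \eqref{metric} the radial function with orbital momentum $l$ satisfies
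\begin{equation}\label{R}
\frac{d}{d\rho}\Big(\Delta\frac{dR}{d\rho}\Big)+\Big[\frac{\varepsilon^2\rho^4}{\Delta}-\mu^2\rho^2-l(l+1)\Big]R=0,\qquad \Delta=\rho(\rho-1).
\end{equation}
We need two other forms of this equation. For $P=\rho R$ and the tortoise coordinate $u=\rho+\ln(\rho-1)$ it reads
\begin{equation}\label{P}
P_{uu}+(\varepsilon^2-V_l)P=0,\qquad V_l=\Big(1-\frac1\rho\Big)\Big(\mu^2+\frac{l(l+1)}{\rho^2}+\frac1{\rho^3}\Big).
\end{equation}
For $\rho=\cosh^2(x/2)$, $w=\sqrt{\sinh x}\,R$ and $p=l+\frac12$ it reads
\begin{equation}\label{w}
w_{xx}=(p^2+q)w,\qquad q=\frac{\rho^2(\kappa^2\rho-\mu^2)}{\rho-1}-\frac1{4\sinh^2x}.
\end{equation}

All solutions are holomorphic in the half-plane $\re x>0$. We fix the branch of $\ln\rho$ by $\ln\rho=x-\ln4+o(1)$ as $\re x\to\infty$. The {\em monodromy}
$$(TR)(x)=R(x-2\pi i)$$
is the continuation along an ellipse which surrounds $\rho=0$ and $\rho=1$. It preserves the Wronskian, so $\det T=1$. Its trace $\tau_l(z)$ is an entire function of $z$.

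The point $\rho=\infty$ is an irregular singular point. By the classical theory (\cite{Olver}, Chapter 7), for $\kappa\neq0$ there are unique solutions, holomorphic in $\kappa$, with the differentiable asymptotics
\begin{equation}\label{asym}
\begin{aligned}
R^0_l&\sim e^{-\kappa\rho}\rho^{\nu-1}, & -\tfrac{3\pi}2&<\arg(\kappa\rho)<\tfrac{3\pi}2,\\
R^+_l&\sim e^{\kappa\rho}\rho^{-\nu-1}, & -\tfrac{5\pi}2&<\arg(\kappa\rho)<\tfrac{\pi}2 .
\end{aligned}
\end{equation}
For $\re\kappa>0$ the first one is the solution which decays at physical infinity. Put $R^-_l=TR^+_l$. In the sector $|\arg(\kappa\rho)|<\pi/2$ the solutions $R^-_l$ and $\zeta_0R^+_l$ have the same growing asymptotics. Hence
\begin{equation}\label{Stokes}
R^-_l-\zeta_0R^+_l=S_l\,R^0_l
\end{equation}
with a constant $S_l(\kappa)$, the Stokes multiplier.

For $\kappa=0$ the same theory, applied in the variable $\sqrt\rho$, gives a solution
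$$Z_l\sim e^{-3\pi i/4}\rho^{-3/4}e^{-2i\mu\sqrt\rho},\qquad -4\pi<\arg\rho<2\pi .$$
It decays on the lines $\im x={\rm const}\in(-2\pi,0)$, where any independent solution grows exponentially in $|\rho|^{1/2}$. Comparing the asymptotics for real $x$, we find there
\begin{equation}\label{flux}
TZ_l=\overline{Z_l},\qquad \Delta\,\im\big(\overline{Z_l}\,\partial_\rho Z_l\big)=-\mu .
\end{equation}
In particular, $Z_l$ has no zeros for $\rho>1$.

\section{Basic Analytical Results}

Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\em Let ${\cal S}_1$ be an arbitrary static source and ${\cal S}_2$ a spherical one. Assume one of the following:

(a) the lists of their levels coincide after finitely many entries are removed from each;

(b) their Keplerian masses are equal, and all but finitely many levels of ${\cal S}_2$ are levels of ${\cal S}_1$ of at least the same multiplicity.

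\noindent Then there is a diffeomorphism $\Sigma_1\to\Sigma_2$ which takes $(h_1,N_1)$ to $(h_2,N_2)$. In particular, a static source which has the levels of a massive point, up to finitely many, is a massive point with the same $M$ and $\varrho$.}

\medskip

The second result shows how the levels of the massive point record its mass defect. For fixed $l$ they are simple eigenvalues of \eqref{P} on $u>u_0=u(\rho_0)$, and they are continuous in $\varrho$. Let $\nu_{nl}(\varrho)$, $n=0,1,\dots$, be the corresponding values of $\nu$. Note that $u_0=\ln\varrho^2+1+O(\varrho^2)$ as $\varrho\to0$.

\medskip\noindent{\bf Theorem 2.} {\em Fix $l$ and $\mu$. For a suitable continuous branch of $\delta_l(\varrho)=\pi^{-1}\arg Z_l(\rho_0)$ we have, locally uniformly in $\varrho\in(0,1)$,
\begin{equation}\label{Rydberg}
\nu_{nl}(\varrho)=n+l+1-\delta_l(\varrho)+o(1),\qquad n\to\infty .
\end{equation}
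As $\varrho\to0$,
\begin{equation}\label{stairs}
-\frac{d\delta_l}{du_0}=\frac\mu\pi\,\frac{1-b_l^2}{1+b_l^2+2b_l\cos(2\mu u_0+\phi_l)}+O(\varrho^2).
\end{equation}
Here $\phi_l$ is a constant, $0\le b_l<1$, and $1-b_l^2$ is the transmission probability of the Schwarzschild black hole for the partial wave $l$ at $E=m$.}

\medskip

We prove Theorem 1 in eight steps. Step 1 reduces (a) to (b). Steps 2 and 3 concern only the radial equation. In Steps 4--6 we assign to each source an operator on a large sphere and show that the two operators have the same eigenvalues. Step 7 shows that they are equal, and Step 8 recovers the geometry.

\step{Step 1. The Keplerian mass.}
The number of levels below $\mu^2-\kappa^2$ is the negative index of the quadratic form of ${\sf H}-\mu^2+\kappa^2$. Cutting $\Sigma$ along a large sphere $\rho=\rho_1$ with Dirichlet or Neumann conditions, we bound it from below and from above. The inner part contributes $O(1)$ as $\kappa\to0$. In the outer part the form is
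$$\int\Big[N^2|\partial_\rho\Phi|^2+\rho^{-2}|\nabla_\omega\Phi|^2+N^{-2}\Big(\kappa^2-\frac{\mu^2}\rho\Big)|\Phi|^2\Big]\rho^2d\rho\,d\omega .$$
Each of its terms differs by a factor $1+O(1/\rho_1)$ from the corresponding term of the flat Coulomb problem.

In the whole space the Coulomb count is $\sum_{n<\mu^2/2\kappa}n^2$. The removal of a ball changes the count of each partial wave by a bounded amount, and only $l=O(1/\kappa)$ contribute, so the total change is $O(\kappa^{-2})$. Letting first $\kappa\to0$ and then $\rho_1\to\infty$, we obtain in physical units
\begin{equation}
\#\{\mbox{levels below }E^2\}\sim\frac13\Big(\frac{G_NMm^2}{\sqrt{m^2-E^2}}\Big)^3,\qquad E\to m .
\end{equation}
Thus (a) implies (b). From now on we assume (b) and identify the exterior regions of the two sources.

\step{Step 2. The radial solutions near the threshold.}
Fix a sufficiently large real $x_1$, and let
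$${\cal D}=\{0<|\kappa|<\kappa_0,\ |\arg\kappa|<3\pi/5\}.$$
The small number $\kappa_0\le1$ will be decreased several times. Define, at $x=x_1$,
$$\sigma^\pm_l=-\partial_xR^\pm_l/R^\pm_l,\qquad r_l=R^+_l/R^-_l .$$
We claim that these functions are holomorphic in $\cal D$ and that, uniformly in $l$ and $\kappa\in\cal D$,
\begin{equation}\label{est}
\sigma^\pm_l=p+O(1),\qquad r_l^{\pm1}=1+O(1/p).
\end{equation}
Moreover, for each $l$ they have limits as $\kappa\to0$ in $\cal D$, and
\begin{equation}\label{sign}
\pm\im\sigma^\pm_l(0)>0 .
\end{equation}

Let $\theta=\arg\kappa$ and $\beta=-\pi-2\theta/3$. On the half-line $x=\xi+i\beta$, $\xi\geq x_1$, we have
$$q=\frac{\mu^2}4e^{\xi-2i\theta/3}\big(1+O(e^{-\xi})\big)+\frac{|\kappa|^2}{16}e^{2\xi+2i\theta/3}\big(1+O(e^{-\xi})\big).$$
Since $|2\theta/3|<2\pi/5$, for large $x_1$ this gives $\re q\geq9$ and $|q|\le Ce^{2\xi}$.

By \eqref{asym}, the function $w=\sqrt{\sinh x}\,R_l^+$ and its derivative tend to zero on this half-line. By \eqref{w}, $|w|^2$ is convex there. A zero of $w$ would therefore force $w$ to vanish beyond it, so there are no zeros. Normalize $w(a)=1$ at $a=x_1+i\beta$. From $|w|''\geq(p^2+\re q)|w|$ and the maximum principle we get $|w|\le\exp\big(-\sqrt{p^2+9}\,(\xi-x_1)\big)$. Integration by parts then gives
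\begin{equation}\label{wprime}
-w'(a)-p=\int_{x_1}^\infty q\,w\,e^{-p(\xi-x_1)}d\xi=O(1/p).
\end{equation}

The point $a$ lies on the vertical segment from $x_1-2\pi i$ to $x_1$. On this segment
$$w(x)=\cosh p(x-a)+\frac{w'(a)}p\sinh p(x-a)+\frac1p\int_a^x\sinh p(x-x')\,q\,w\,dx' .$$
The function $q$ is bounded here, and the hyperbolic functions have imaginary arguments. Gronwall's inequality yields
$$w=e^{-p(x-a)}+O(1/p),\qquad w'=-p\,e^{-p(x-a)}+O(1).$$
Both $e^{-px}$ and $\sqrt{\sinh x}$ change sign under $x\to x-2\pi i$. This proves \eqref{est} for $l\geq l_0$, where $l_0$ does not depend on $\kappa$.

Now fix $l$ and take any sequence $\kappa\to0$ in $\cal D$. By \eqref{wprime}, along a subsequence both $\beta$ and $w'(a)$ converge. Then $w$ converges, locally uniformly in $\re x>0$, to a nonzero solution of the threshold equation. The limit is bounded on a half-line with $\im x\in(-2\pi,0)$, so it is a multiple of $\sqrt{\sinh x}\,Z_l$. Consequently
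\begin{equation}\label{limit}
\frac{R^+_l(x)}{R^+_l(x_1)}\to\frac{Z_l(x)}{Z_l(x_1)}\qquad(\kappa\to0,\ \kappa\in{\cal D}),
\end{equation}
locally uniformly in $\re x>0$. Together with \eqref{flux}, this gives the existence of the limits, the inequalities \eqref{sign}, and $|r_l(0)|=1$. For small $\kappa_0$ it also gives \eqref{est} for the finitely many $l<l_0$.

\step{Step 3. The monodromy distinguishes the orbital momenta.}
We claim that for fixed $l$ and real $\varepsilon\to+\infty$
\begin{equation}\label{tau}
e^{-2\pi\varepsilon}\tau_l(\varepsilon^2)=-3+c_0\,\frac{l(l+1)+1/3}{\sqrt\varepsilon}+o(\varepsilon^{-1/2}),
\end{equation}
where $c_0>0$ is an absolute constant. Hence {\em the entire functions $\tau_l$ are pairwise different, and none of them is identically $2$.}

We compute the trace on the interval $0<\rho<1$, which serves only as an auxiliary domain. We have $\tau_l=\tr(T_0T_1)$, where $T_0$ and $T_1$ are the counterclockwise monodromies around $0$ and $1$. For two solutions the expression $[f_1,f_2]=\rho(1-\rho)(f_1f_2'-f_1'f_2)$ is constant. Let $\varphi$ be the solution regular at $0$, with $\varphi(0)=1$. A second solution is $\varphi\ln\rho$ plus a holomorphic function, so
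$$T_0f=f+2\pi i\,[\varphi,f]\,\varphi .$$

Put $y=-\rho-\ln(1-\rho)\in(0,\infty)$. The Frobenius solutions $f_\pm\sim e^{\pm i\varepsilon y}$ at $\rho=1$ satisfy $T_1f_\pm=e^{\pm2\pi\varepsilon}f_\pm$ and $[f_+,f_-]=-2i\varepsilon$. Writing $\varphi=\alpha f_++\bar\alpha f_-$, we obtain the exact formula
\begin{equation}\label{tauexact}
\tau_l=\tr T_1+2\pi i\,[\varphi,T_1\varphi]=2\cosh2\pi\varepsilon-8\pi\varepsilon|\alpha|^2\sinh2\pi\varepsilon .
\end{equation}

It remains to estimate $|\alpha|$. The function $P=\rho\varphi$ satisfies \eqref{P} with $y$ in place of $u$. Since $y=\rho^2/2+\rho^3/3+\dots$, we have
$$Q(y):=V_l+\frac1{4y^2}=-\frac{l(l+1)+1/3}{(2y)^{3/2}}+O(1/y),\qquad y\to0,$$
and $|Q|\le Cy^{-3/2}$ for all $y>0$. In the variable $s=\varepsilon y$ the equation becomes
$$P_{ss}+\Big(1+\frac1{4s^2}\Big)P=\varepsilon^{-1/2}Q_\varepsilon P,\qquad Q_\varepsilon(s)=\varepsilon^{-3/2}Q(s/\varepsilon).$$
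Here $|Q_\varepsilon|\le Cs^{-3/2}$, and $Q_\varepsilon\to-\big(l(l+1)+\frac13\big)(2s)^{-3/2}$ pointwise.

The unperturbed solutions $e_1=\sqrt{\pi s/2}\,J_0(s)$ and $e_2=\sqrt{\pi s/2}\,Y_0(s)$ have Wronskian $1$ and behave at infinity as $\cos(s-\pi/4)$ and $\sin(s-\pi/4)$. Since $P\sim\sqrt{2y}$ at zero, variation of constants gives $P=2(\pi\varepsilon)^{-1/2}(c_1e_1+c_2e_2)$, where $c_1(0)=1$, $c_2(0)=0$ and
$$(c_1',c_2')=\varepsilon^{-1/2}Q_\varepsilon\,(c_1e_1+c_2e_2)\,(-e_2,e_1).$$
The function $s^{-3/2}(e_1^2+e_2^2)$ is integrable on $(0,\infty)$. Iteration and dominated convergence therefore give $c_2(\infty)=O(\varepsilon^{-1/2})$ and
$$\pi\varepsilon|\alpha|^2=c_1(\infty)^2+c_2(\infty)^2=1+\frac{l(l+1)+1/3}{\sqrt{2\varepsilon}}\,I+o(\varepsilon^{-1/2}),$$
where
$$I=\frac\pi2\int_0^\infty J_0Y_0\,\frac{ds}{\sqrt s}=-\frac1{\sqrt2\,\pi}\int_0^\infty K_0^2\,\frac{ds}{\sqrt s}<0 .$$
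The last equality follows from $2J_0Y_0=\im\,(H_0^{(1)})^2$ by rotating the contour to the positive imaginary axis, where $H_0^{(1)}(is)=2K_0(s)/(i\pi)$. Substitution in \eqref{tauexact} proves \eqref{tau} with $c_0=-2^{3/2}I$.

\step{Step 4. Operators on a sphere.}
Let $\Gamma$ be the sphere $x=x_1$, taken in the interior of the common exterior region, and let $\Omega_j\subset\Sigma_j$ be the compact part inside it. Each Dirichlet eigenvalue of ${\sf H}_j$ in $\Omega_j$ decreases strictly with $x_1$. Avoiding countably many values of $x_1$, we may thus assume that $\mu^2$ is not such an eigenvalue. We decrease $\kappa_0$ so that the disc $|z-\mu^2|\le\kappa_0^2$ contains none of them.

Below, $L^2$ and $H^s$ are the Lebesgue and Sobolev spaces on the unit sphere. We denote by ${\cal Y}_l$ the space of spherical harmonics of degree $l$ and by $\Pi_l$ the projection on it. A hat denotes the operator defined by a sequence, for example $\hat r=\sum_lr_l\Pi_l$.

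The Dirichlet-to-Neumann operator of ${\cal S}_j$ is $\Lambda_j(z)f=\partial_x\Phi|_\Gamma$, where
$$({\sf H}_j-z)\Phi=0\ \mbox{ in }\Omega_j,\qquad \Phi|_\Gamma=f,\qquad\Phi|_{\partial\Sigma_j}=0 .$$
It is meromorphic in $z\in\mathbb C$, holomorphic in the above disc, and symmetric for real $z$. It is a classical pseudodifferential operator of order one (\cite{Taylor}, Chapter 7). As $\partial_x$ is $\rho$ times the unit normal, its principal symbol is that of $\hat p$. Hence $\Lambda_j-\hat p$ is bounded in $L^2$, uniformly in the disc. By spherical symmetry, $\Lambda_2$ acts on ${\cal Y}_l$ as a number $a_l(z)$.

Put $K=\Lambda_1-\Lambda_2$. Near $\Gamma$ the difference of the two solutions with the same $f$ satisfies a homogeneous elliptic equation and vanishes on $\Gamma$. By boundary regularity, $K$ is bounded from $L^2$ to every $H^s$. Its singular values $s_i(K)$ therefore satisfy, uniformly in the disc,
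\begin{equation}\label{half}
\sum_is_i(K)^{1/2}\le C .
\end{equation}

Consider the operators
$$A_j^\pm(\kappa)=\Lambda_j+\hat\sigma^\pm:\ H^1\to L^2 .$$
By \eqref{est} they differ from $2\hat p$ by operators bounded in $L^2$, so they are Fredholm of index zero. They converge in norm as $\kappa\to0$, since $\sup_l|\sigma_l^\pm(\kappa)-\sigma_l^\pm(0)|/p\to0$. The limits are injective, because \eqref{sign} gives $\pm\im\langle A_j^\pm(0)f,f\rangle>0$ for $f\neq0$. For small $\kappa_0$, then, the $A^\pm_j$ have uniformly bounded inverses in $\cal D$.

We now define in $H^1$
\begin{equation}\label{B}
B_j(\kappa)=\hat r^{-1}(A_j^+)^{-1}A_j^-=\hat r^{-1}\big[1+(A_j^+)^{-1}(\hat\sigma^--\hat\sigma^+)\big].
\end{equation}
The operators $B_j^{\pm1}$ are holomorphic and bounded in $\cal D$, and $B_j-1$ is compact by \eqref{est}. The difference
\begin{equation}\label{diff}
B_1-B_2=-\hat r^{-1}(A_1^+)^{-1}K(A_2^+)^{-1}(\hat\sigma^--\hat\sigma^+)
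\end{equation}
has uniformly bounded trace norm. Hence the Fredholm determinant
$$F(\kappa,\zeta)=\det\big[(B_1-\zeta)(B_2-\zeta)^{-1}\big]$$
is defined for $\zeta$ outside the spectrum of $B_2$. It is bounded, uniformly in $\kappa\in\cal D$, when $|\zeta|$ is sufficiently small or sufficiently large. For large $|\zeta|$,
\begin{equation}\label{series}
F(\kappa,\zeta)=1+\sum_{n\geq1}F_n(\kappa)\zeta^{-n},\qquad |F_n(\kappa)|\le C^n,
\end{equation}
with $F_n$ holomorphic in $\cal D$.

Finally, suppose that $1-\zeta_0\hat r$ has a bounded inverse. Then \eqref{Stokes} shows that $S_lR_l^0(x_1)\ne0$, and that $\sigma^0_l=-\partial_xR^0_l/R^0_l$ satisfies, at $x=x_1$,
\begin{equation}\label{sigma0}
\sigma_l^0\,(1-\zeta_0r_l)=\sigma_l^--\zeta_0r_l\sigma_l^+ .
\end{equation}
This gives the factorization
\begin{equation}\label{fact}
(\Lambda_j+\hat\sigma^0)(1-\zeta_0\hat r)=A_j^--\zeta_0A_j^+\hat r=A_j^+\hat r\,(B_j-\zeta_0).
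\end{equation}

\step{Step 5. A determinant without poles.}
For large $\nu_0$, formula \eqref{nu} identifies the half-plane $\re\nu\geq\nu_0$ conformally with a part of ${\cal D}\cap\{\re\kappa>0\}$. We work in this half-plane and increase $\nu_0$ when necessary.

Let $\gamma$ be the restriction to $\Gamma$, which is bounded from the form domain of ${\sf H}_2$ to $L^2$, and put
$$G(z)=\sqrt{\Delta|_\Gamma}\;\gamma\,({\sf H}_2-z)^{-1}\gamma^*,\qquad D=\det(1+KG).$$
By the spectral theorem, $G$ has only simple poles, located at the levels of ${\cal S}_2$, and $\|G\|\le C/|\im z|$. Green's formula shows that $G$ acts on ${\cal Y}_l$ as the number
\begin{equation}\label{Gl}
G_l=\frac1{a_l+\sigma^0_l}=\frac{R_l^0}{a_lR_l^0-\partial_xR_l^0}\bigg|_{x=x_1}.
\end{equation}
We claim that {\em $D$ is holomorphic and bounded in the half-plane.}

Let $z_*$ be a level of ${\cal S}_2$ in the half-plane, of multiplicity $d$. Let $\Pi$ be the sum of those $\Pi_l$ for which $a_lR_l^0-\partial_xR_l^0$ vanishes at $z_*$. Its rank is $d$, and for these $l$ we have $R_l^0(x_1)\neq0$. The operator $\tilde G=G\,[(z-z_*)\Pi+1-\Pi]$ is thus holomorphic at $z_*$ and invertible on the range of $\Pi$. We have
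\begin{equation}\label{order}
(z-z_*)^dD=\det\big[(z-z_*)\Pi+1-\Pi+K\tilde G\big].
\end{equation}

Let $\Phi$ be an eigenfunction of ${\sf H}_1$ with eigenvalue $z_*$, and let $f=\Phi|_\Gamma$. Outside $\Gamma$ we have $\Phi=\sum_lR_l^0\,\chi_l$ with $\chi_l\in{\cal Y}_l$. Hence $\Pi_lKf=-(a_lR_l^0-\partial_xR_l^0)\chi_l$, which gives, at $z=z_*$,
$$\Pi Kf=0,\qquad\tilde GKf=-(1-\Pi)f .$$
The vector $v=\tilde G^{-1}\Pi f-Kf$ then satisfies $\tilde Gv=f$ and $(1-\Pi+K\tilde G)v=0$. If $v=0$, then $f=0$, so $\Phi$ vanishes in $\Omega_1$ and, by \eqref{R}, everywhere. By assumption (b), for large $\nu_0$ the operator in \eqref{order} therefore has at $z_*$ a kernel of dimension at least $d$. Its determinant vanishes there to order at least $d$, and $D$ has no pole.

We turn to the bound. Choose $\eta_0$ large. For $|\im\nu|\geq\eta_0$ the number $|\zeta_0|$ is very small or very large, so \eqref{fact} applies. Since $1+KG=(\Lambda_1+\hat\sigma^0)(\Lambda_2+\hat\sigma^0)^{-1}$, it gives
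\begin{equation}\label{DF}
D=D_+\,F(\kappa,e^{2\pi i\nu}),\qquad D_+=\det\big[1+K(A_2^+)^{-1}\big].
\end{equation}
Both $D_+$ and $1/D_+=\det[1-K(A_1^+)^{-1}]$ are holomorphic and bounded in $\cal D$. So $D$ is bounded for $|\im\nu|\geq\eta_0$.

In the half-strip $|\im\nu|\le\eta_0+1$ we have $|\im z|\geq c\,|\im\nu|/|\nu|^3$. The inequality $\ln(1+s)\le\sqrt s$ and \eqref{half} give
$$\ln|D|\le\sum_i\ln\big(1+s_i(K)\|G\|\big)\le C\,|\nu|^{3/2}\,|\im\nu|^{-1/2}.$$
The function $\ln|D|$ is subharmonic. Averaging over unit discs, we get $\ln|D|\le C|\nu|^{3/2}$ for $|\im\nu|\le\eta_0$. The Phragm\'en-Lindel\"of theorem for a half-strip now shows that $D$ is bounded there too.

\step{Step 6. The operators $B_1$ and $B_2$ have the same eigenvalues.}
If a function $f\not\equiv0$ is holomorphic and bounded in $\re\nu\geq\nu_0$, then (\cite{Koosis}, Chapter III)
$$\int_{-\infty}^\infty\frac{\ln|f(\nu_0+i\eta)|}{1+\eta^2}\,d\eta>-\infty .$$
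Such a function therefore cannot be $O(e^{-2\pi|\eta|})$ as $\eta\to-\infty$.

By \eqref{DF} and \eqref{series}, the bounded holomorphic function $D/D_+-1$ has this decay. So it vanishes identically, and
$$\sum_{n\geq1}F_n(\kappa)e^{-2\pi in\nu}=0$$
for large negative $\im\nu$. If $F_1,\dots,F_{n-1}$ vanish identically, this identity shows that $F_n=O(e^{-2\pi|\eta|})$, so $F_n$ vanishes too. By induction and analytic continuation, $F(\kappa,\zeta)=1$ for all $\kappa\in\cal D$ and all $\zeta$ outside the spectrum of $B_2$.

The order of the perturbation determinant $F$ at a point $\zeta\neq1$ is the difference of the algebraic multiplicities of $\zeta$ for $B_1$ and $B_2$ (\cite{GK}, Chapter IV). Thus {\em for every $\kappa\in\cal D$ the eigenvalues different from $1$ of $B_1$ and $B_2$ coincide, together with their algebraic multiplicities.}

\step{Step 7. The operators $B_1$ and $B_2$ are equal.}
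The domain $\cal D$ contains the points $\kappa=-ik$ with small $k>0$. They correspond to real energies {\em above} the threshold. There $\nu$ is imaginary and $\zeta_0=\exp(-\pi\mu^2/k-2\pi k)$. Take $k$ so small that $\zeta_0\sup_l|r_l|<1$. By Step 3, after excluding countably many $k$ we may assume that the numbers $\tau_l(\mu^2+k^2)$ differ from each other and from $2$.

Write $\bar R(x)=\overline{R(\bar x)}$. This operation maps solutions to solutions, and $\overline{TR}=T^{-1}\bar R$. From \eqref{asym} we see that $R_l^0=\bar R_l^+$ and $\Delta\im(\bar R^+_l\partial_\rho R^+_l)=-k$ for real $x$. Hence
$$\sigma_l^0=\overline{\sigma_l^+},\qquad\im\sigma_l^+>0 .$$
Equation \eqref{Stokes} and its conjugate read
$$(T-\zeta_0)R_l^+=S_l\bar R_l^+,\qquad(T^{-1}-\zeta_0)\bar R_l^+=\bar S_lR_l^+ .$$
We combine them using $T+T^{-1}=\tau_l$, and also evaluate the first at $x_1$. This gives
\begin{equation}\label{S}
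|S_l|^2=1+\zeta_0^2-\zeta_0\tau_l,\qquad |S_l|=|r_l^{-1}-\zeta_0| .
\end{equation}
So the numbers $|S_l|$ are positive, pairwise different and different from $1-\zeta_0$. By \eqref{est} they tend to $1-\zeta_0$.

Next we use the conservation of the flux. Put $C_j=B_j-\zeta_0$ and write $A_j^+=X_j+iY$, where $X_j$ is symmetric and $Y=\im\hat\sigma^+$ is positive and bounded. For $f\in H^1$, formula \eqref{fact} says that
$$(X_j-iY)v=(X_j+iY)v',\qquad v=(1-\zeta_0\hat r)f,\quad v'=\hat r\,C_jf .$$
Thus $X_j(v-v')=iY(v+v')$. Pairing with $v-v'$ and taking the imaginary part, we get $\langle Yv,v\rangle=\langle Yv',v'\rangle$. Introduce in $H^1$ the inner product $\langle f,f'\rangle_*=\langle Y\hat rf,\hat rf'\rangle$, for which the spaces ${\cal Y}_l$ remain orthogonal. By \eqref{S} the last identity becomes
\begin{equation}\label{sing}
\|C_jf\|_*^2=\sum_l|S_l|^2\,\|\Pi_lf\|_*^2,\qquad j=1,2 .
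\end{equation}

The operator $C_2$ acts on ${\cal Y}_l$ as a number $\lambda_l$, and $|\lambda_l|=|S_l|$ by \eqref{sing}. The $\lambda_l$ are therefore pairwise different, and $\lambda_l+\zeta_0\neq1$. By Step 6, $C_1$ has an invariant subspace ${\cal E}_l$ of dimension $2l+1$ on which its only eigenvalue is $\lambda_l$. We prove that $C_1=\lambda_l$ on ${\cal Y}_l$ by induction. For this we arrange the indices $l$ in a sequence along which the numbers $\big||S_l|-(1-\zeta_0)\big|$ do not increase. This is possible because these numbers are positive and tend to zero.

Suppose the assertion is known for all indices $l'$ which precede $l$. For such $l'$ and $\chi\in{\cal Y}_{l'}$, the polarized form of \eqref{sing} gives
$$\bar\lambda_{l'}\langle C_1f,\chi\rangle_*=\langle C_1f,C_1\chi\rangle_*=|\lambda_{l'}|^2\langle f,\chi\rangle_* .$$
Hence $\Pi_{l'}C_1=\lambda_{l'}\Pi_{l'}$. As $\lambda_{l'}\neq\lambda_l$, it follows that $\Pi_{l'}{\cal E}_l=0$. For $f\in{\cal E}_l$ we are left with
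\begin{equation}\label{later}
\|C_1f\|_*^2-|S_l|^2\|f\|_*^2=\sum_{l'\ {\rm after}\ l}\big(|S_{l'}|^2-|S_l|^2\big)\|\Pi_{l'}f\|_*^2 .
\end{equation}

By the choice of the order, all coefficients on the right are nonzero and have the same sign. So the singular values of $C_1|_{{\cal E}_l}$ are either all at most $|S_l|$ or all at least $|S_l|$. Their product is $|\det C_1|_{{\cal E}_l}|=|S_l|^{2l+1}$, and hence all of them equal $|S_l|$. The right side of \eqref{later} then vanishes, which gives ${\cal E}_l={\cal Y}_l$. On this space $C_1/|S_l|$ is unitary and has a single eigenvalue, so $C_1=\lambda_l$. The induction is complete.

Thus $B_1=B_2$. By \eqref{sigma0},
$$\sigma_l^--\sigma_l^+=(1-\zeta_0r_l)\big(\overline{\sigma_l^+}-\sigma_l^+\big)\neq0 .$$
Since $A_2^+$ is diagonal, \eqref{diff} shows that $K$ vanishes on every ${\cal Y}_l$. This holds for uncountably many $k$, and so
\begin{equation}\label{equal}
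\Lambda_1(z)\equiv\Lambda_2(z).
\end{equation}

\step{Step 8. The geometry.}
Introduce the optical metrics $\tilde h_j=N_j^{-2}h_j$. A direct calculation gives
\begin{equation}\label{U}
N_j{\sf H}_jN_j^{-1}=-\nabla^2_{\tilde h_j}+U_j,\qquad U_j=\mu^2N_j^2+N_j^{-1}\nabla^2_{\tilde h_j}N_j .
\end{equation}
The two sources coincide near $\Gamma$. By \eqref{equal} and the Laplace transform in time, the wave equations $(\partial_t^2-\nabla^2_{\tilde h_j}+U_j)\Psi=0$ in $\Omega_j$ have the same Dirichlet-to-Neumann map on $(0,\infty)\times\Gamma$. Here the initial data and the Dirichlet data on the rest of the boundary are zero.

We apply the scalar case of Theorem 1.1 of \cite{KOP}. It concerns two smooth compact connected Riemannian manifolds with smooth real potentials. If their wave Dirichlet-to-Neumann maps agree for all times on a common nonempty open part of the boundary, then there is an isometry between them which is the identity on this part and takes one potential to the other.

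We use this isometry to identify $(\Omega_1,\tilde h_1,U_1)$ with $(\Omega_2,\tilde h_2,U_2)$. It preserves the geodesics normal to $\Gamma$, so it is the identity near $\Gamma$ and extends by the identity to the exterior. By \eqref{U}, both $N_1$ and $N_2$ solve $\nabla^2_{\tilde h}N=UN-\mu^2N^3$. Their difference satisfies a linear second order elliptic equation with smooth coefficients and vanishes near $\Gamma$. By unique continuation $N_1=N_2$, and then $h_1=h_2$.

For the massive point, $M$ is the mass of the exterior and $\varrho=N|_{\partial\Sigma}$. This proves Theorem 1.

\step{Proof of Theorem 2.}
The levels are given by $R_l^0(\rho_0)=0$. By \eqref{limit} and \eqref{flux}, for small $\kappa$ the solutions $R_l^\pm$ are independent and do not vanish at $\rho_0$. Hence $S_l\neq0$. Write
$$R_l^+(\rho_0)/R_l^-(\rho_0)=e^{2\pi i\delta_l(\varrho,\kappa)} .$$
Then \eqref{Stokes} gives the exact quantization rule
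\begin{equation}\label{rule}
\nu+\delta_l(\varrho,\kappa)\in\mathbb Z .
\end{equation}

For real $\kappa$ the asymptotics \eqref{asym} show that $R_l^-=\zeta_0\bar R_l^+$, so $\delta_l(\varrho,\kappa)$ is real. By \eqref{limit} it tends to $\delta_l(\varrho)$ as $\kappa\to0$ in $\cal D$, locally uniformly in $\varrho$. By Cauchy's estimate its derivative in $\nu$ tends to zero as $\nu\to+\infty$. The left side of \eqref{rule} therefore passes through each large integer exactly once. At the level $\nu_{nl}$ with large $n$ it equals $n$ plus an integer independent of $n$. By continuity this integer does not depend on $\varrho$, and we make it equal to $l+1$ by the choice of the branch. This proves \eqref{Rydberg}.

For $P=\rho Z_l$, formula \eqref{flux} reads $\im(\bar PP_u)=-\mu$. So we have the phase-amplitude relation (compare \cite{Milne})
$$-\frac{d\delta_l}{du_0}=\frac{\mu}{\pi|P(u_0)|^2}.$$
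Since $V_l=O(e^u)$ as $u\to-\infty$, we have $P=\alpha_-e^{-i\mu u}+\alpha_+e^{i\mu u}+O(e^u)$, and the value of the flux gives $|\alpha_-|^2-|\alpha_+|^2=1$. The solution $\bar P$ is a wave which comes from $u=-\infty$, is partly reflected and is outgoing at infinity. Its transmission probability is $|\alpha_-|^{-2}=1-b_l^2$, where $b_l=|\alpha_+/\alpha_-|$. Substituting $|P(u_0)|^2$, we obtain \eqref{stairs}. Theorem 2 is proved.

\medskip

Formula \eqref{stairs} describes for the high levels the kind of steps which were seen for the low ones in \cite{FBG}. For small $\varrho$, each multiplication of $\varrho^2$ by $e^{-\pi/\mu}$ increases $\delta_l$ by $1+O(\varrho^2)$, so that every high level moves to the place of the preceding one. The ratio of the greatest slope to the least one tends to $(1+b_l)^2/(1-b_l)^2$. The steps are thus sharp precisely when the black hole of the same mass absorbs this partial wave weakly. Also, \eqref{Rydberg} gives $\nu_{n+1,l}-\nu_{nl}\to1$. For fixed $l$ and a compact range of $\varrho$, only finitely many levels can therefore take part in quasi-crossings.

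\section{Conclusions}

The dependence of the Klein-Gordon levels on the mass defect, observed in \cite{FBG}, is a special case of a general uniqueness property. The levels in an arbitrarily small interval below $E=m$ determine a static spherical source completely, including its interior metric and the position of a reflecting surface, if there is one. They also show whether the source is spherical: no deformed surface, nonspherical star or interior of another topology has the spectrum of a spherical source.

General relativity enters the proof at a definite place. For the Newton potential all the traces $\tau_l$ equal $2$, and Step 7 could not separate the partial waves. For the Schwarzschild metric they are all different, by \eqref{tau}.

Theorem 1 concerns exact energies with their multiplicities, and it gives no estimate of stability under errors of measurement. It also leaves open whether two different sources, {\em neither} of which is spherical, can have the same levels, and what happens for rotating sources.

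\end{document}
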